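\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sol}{\mathrm{Sol}_5}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{$\B$-Bounded Cohomology and Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The comparison map from the $\B$-bounded cohomology of a group to its ordinary cohomology need be neither surjective nor injective, and the first two Dehn functions of a group need not be polynomially equivalent. We give a short proof of this theorem of Ji, Ogle and Ramsey. Non-injectivity is obtained from one explicit cochain on a reflection group, with no hyperbolization, acyclic embedding or spectral sequence. The resulting group has a finite classifying space and serves for every bounding class dominating the linear one. We also correct a point in the original statement: the second Dehn function of the solvable example grows like $\exp(\sqrt k)$, so it is exponential only up to polynomial equivalence, and no solvmanifold with quadratic first Dehn function does better.
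\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Given a finitely generated group $G$ and a bounding class $\B$, the complex-valued cochains on $G$ whose growth is dominated by a function in $\B$ form a subcomplex of the bar complex. Its inclusion induces the \underline{comparison map}
\[
\Phi^*_\B(G):\B H^*(G)\to H^*(G).
\]
Write $\cL$, $\cP$ and $\cE$ for the linear, polynomial and simple exponential classes. By work of Meyer and of Ogle, recounted in \cite[\S1]{JOR}, $\Phi^*_\cP$ is an isomorphism for groups with a synchronous combing of polynomial length. Three questions remained.

\begin{itemize}
\item[Q1.] Must $\Phi^*_\B(G)$ be onto?
\item[Q2.] Must it be one-to-one?
\item[Q3.] When $BG$ has finite skeleta, must all Dehn functions of $G$ be polynomially equivalent?
\end{itemize}

Ji, Ogle and Ramsey settled these in \cite[Theorem A]{JOR}. Our purpose is to reprove that theorem, in the following form.

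\medskip
{\bf\underline{Theorem A}} All three questions have negative answers. In detail:

\begin{itemize}
\item[A1.] The fundamental group $G_1$ of some closed orientable $3$-dimensional solvmanifold carries a class $t_2\in H^2(G_1)$ which lies outside the image of $\Phi^2_\B$ for every $\B\prec\cE$.

\item[A2.] The fundamental group $G_2$ of some closed orientable $5$-dimensional solvmanifold has quadratic first Dehn function, while its second Dehn function satisfies $d^2(Cn^2)\ge e^n$ for a constant $C$ and all large $n$. Thus $d^2$ is at least simple exponential, up to polynomial equivalence.

\item[A3.] To each finite simplicial model of $BG$ there is associated, functorially in the model, a group $\F(G)$ with finite classifying space and the following property. If $\B\succeq\cL$ and $\Phi^m_\B(G)$ is not surjective, then $\Phi^{m+1}_\B(\F(G))$ is not injective.
\end{itemize}

This differs from the wording of \cite{JOR} in two places. There, $\F(G)$ is shown to have a finite classifying space only for $\B\succeq\cP$, so (A3) is slightly stronger. On the other hand, (A2) appears there without the words ``up to polynomial equivalence''. They make no difference to Q3, but they cannot be omitted. We show in Proposition \ref{prop:sharp} that $d^2(k)\le e^{O(\sqrt k)}$ for every closed solvmanifold with quadratic first Dehn function. So a lower bound of the form $e^{ck}$ is false, and the one above is the best possible.

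The original proofs of (A1) and (A2) use a Hochschild--Serre spectral sequence in $\B$-bounded cohomology, and (A2) also uses a cohomological criterion for bounds on Dehn functions. The original proof of (A3), which is the only one we know of, builds an amalgam from a hyperbolization of $BG$ and an acyclic embedding, or from Leary's metric Kan--Thurston theorem \cite{L}. It then applies a $\B$-bounded Mayer--Vietoris sequence, a K\"unneth formula, and the comparison theorems for hyperbolic and CAT(0) groups. We use none of these, and no result of \cite{JOR}.

The main change is in (A3). We embed $G$ in a group $\Gamma=W\rtimes G$, where $W$ is a right-angled Coxeter group. The cohomology of $\Gamma$ with coefficients in the sign character is zero. A signed sum over $W$ extends any cocycle on $G$, up to bounded error, to a cochain on $\Gamma$ with linearly bounded coboundary. If that coboundary has a $\B$-bounded primitive, the vanishing forces the original class to be $\B$-bounded.

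The ingredients have the following sources. The group $\Gamma$ comes from Davis' reflection group trick \cite{D1}, \cite[Ch.~11]{D2}. Extending a cochain by summing its pullbacks under projections to cosets is the method of Hull--Osin \cite{HO} and Frigerio--Pozzetti--Sisto \cite{FPS} for hyperbolically embedded subgroups. The closest precedent for our argument is in \cite{FPS}, where nonzero bounded classes are produced from homology of an amenable subgroup which dies in the ambient group. Our contribution is to combine these two ideas. In a Coxeter group the projection is just the first letter of a reduced word, so no theory of hyperbolic embeddings is needed.

The groups in (A1) and (A2) are those of \cite{JOR}, where they are credited to Gromov and to Arzhantseva--Osin \cite{AO}. We treat them directly by classical methods, for which we claim no novelty. The quadratic bound is due to Gromov \cite[5.A$_9$]{G2}, and the proof included here is a Riemannian version of that of Cornulier--Tessera \cite{CT}. Spheres which are made from pieces of flats and are hard to fill go back to Epstein and Thurston \cite[Ch.~10]{E}; see also \cite{LY}, where the same exponent occurs.

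The paper is arranged as follows. In section 2 we fix terminology and recall the transfer. In section 3 we prove (A1) and (A2), and in section 4 we prove (A3). Section 5 shows that (A2) is sharp; it is not part of the proof of Theorem A.

\section{Preliminaries}

\subsection{Bounding classes and cochains}

A \underline{bounding class} is a set $\B$ of positive non-decreasing functions on $[0,\infty)$ which contains $1$, and such that positive rational combinations of members, as well as the functions $f(\alpha x+\beta)$ with $f\in\B$ and $\alpha,\beta>0$, are dominated by members. We write $\B'\preceq\B$ if each member of $\B'$ is dominated by one of $\B$, and $\B'\prec\B$ if in addition $\B\not\preceq\B'$.

Let $G$ have the word metric $d_G$ of a finite generating set. An \underline{$m$-cochain} is a function $c:G^{m+1}\to\C$ invariant under left translation, and
\[
\delta c(g_0,\dots,g_{m+1})=\sum_i(-1)^ic(g_0,\dots,\widehat{g_i},\dots,g_{m+1}).
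\]
A function $c$ on $G^{m+1}$ is \underline{$\B$-bounded} if $|c(g_0,\dots,g_m)|\le f(\diam\{g_0,\dots,g_m\})$ for some $f\in\B$. The $\B$-bounded cochains compute $\B H^*(G)$. In each degree the diameter is linearly equivalent to the weight $\sum d_G(g_{i-1},g_i)$, so this agrees with \cite{JOR}. The choice of generating set is immaterial.

\subsection{Signs and transfer}

Let $\Gamma$ be finitely generated and $\eps:\Gamma\to\{\pm1\}$ a homomorphism. An \underline{$\eps$-cochain} is a function on $\Gamma^{m+1}$ satisfying $\theta(\gamma\mathbf x)=\eps(\gamma)\theta(\mathbf x)$. These compute the twisted cohomology $H^*(\Gamma;\C_\eps)$, and restrict to ordinary cochains on subgroups of $\ker\eps$. The usual transfer argument respects growth conditions.

\begin{lemma}\label{lem:transfer}
Let $N\le\ker\eps$ have finite index in $\Gamma$, and let $\theta$ be a $\B$-bounded $\eps$-cocycle of degree $m+1$. If $\theta|_N$ is zero in $\B H^{m+1}(N)$, then $\theta=\delta\psi$ for a $\B$-bounded $\eps$-cochain $\psi$.
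\end{lemma}

\begin{proof}
Write $\Gamma=N\gamma_1\sqcup\dots\sqcup N\gamma_r$ and put $\rho(n\gamma_j)=n$. Then $\rho:\Gamma\to N$ is $N$-equivariant and Lipschitz, and moves points a bounded distance. Let $\theta|_N=\delta\chi$ with $\chi$ a $\B$-bounded cochain. The function
\[
\eta(x_0,\dots,x_m)=\chi(\rho x_0,\dots,\rho x_m)+\sum_{i=0}^m(-1)^i\theta(\rho x_0,\dots,\rho x_i,x_i,\dots,x_m)
\]
is $N$-invariant and $\B$-bounded. By the prism formula, $\delta\eta=\rho^*\theta+(\theta-\rho^*\theta)=\theta$. Take $\psi(\mathbf x)=\frac1r\sum_j\eps(\gamma_j)\eta(\gamma_j\mathbf x)$.
\end{proof}

\subsection{Dehn functions}

Let $G$ act freely and cocompactly on a contractible simplicial complex $X$, and let $\|\cdot\|$ be the $\ell^1$-norm on integral chains. The \underline{homological} Dehn function $d^m(k)$ is the least number such that every $m$-cycle of norm at most $k$ bounds a chain of norm at most $d^m(k)$. The \underline{geometric} Dehn function is defined in the same way from maps of spheres and balls, counting top-dimensional cells with multiplicity. Up to the usual linear equivalence, both are independent of $X$; see \cite{Y}. We prove (A2) for both.

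\section{The solvmanifold examples}

\subsection{A class of exponential growth}

Let $G_1=\Z^2\rtimes\langle\tau\rangle$, where $\tau$ acts by $M=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with generators $e_1,e_2,\tau$. Its classifying space is the mapping torus of $M$, a closed orientable solvmanifold. The group acts on $\R^2$ by affine maps of determinant one. Hence the signed area of the triangle $(g_0\cdot0,\ g_1\cdot0,\ g_2\cdot0)$ is a $2$-cocycle. Let $t_2$ be its class.

\begin{proof}[Proof of (A1)]
If $a$ and $b$ commute, the expression $c(1,a,ab)-c(1,b,ab)$ vanishes whenever $c$ is a coboundary. So every representative $c$ of $t_2$ satisfies
\[
c(1,a,ab)-c(1,b,ab)=\det(a,b)\qquad(a,b\in\Z^2),
\]
because the area cocycle does. Take $a=e_1$ and $b=\tau^ne_1\tau^{-n}=M^ne_1$. Both triples have diameter at most $2n+2$, while $\det(a,b)\ge2^{n-1}$. If $c$ is bounded by $f\in\B$, then $f(2n+2)\ge2^{n-2}$ for all $n\ge1$, and so $\cE\preceq\B$.
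\end{proof}

\subsection{Loops and spheres in dimension five}

Let $A=\{t\in\R^3\mid t_1+t_2+t_3=0\}$ act on $\R^3$ by $x_i\mapsto e^{t_i}x_i$. Give $\Sol=\R^3\rtimes A$ the left-invariant metric
\[
\sum_{i=1}^3\left(e^{-2t_i}dx_i^2+dt_i^2\right).
\]
Let $G_2\cong\Z^3\rtimes\Z^2$ be the semidirect product of the ring of integers of a totally real cubic field with the group of squares of its units. By Dirichlet's unit theorem, the three real embeddings make $G_2$ a cocompact lattice in $\Sol$. The quotient is a closed solvmanifold, which is parallelizable and so orientable. Lift a smooth triangulation of it to a triangulation $X$ of $\Sol$. The next two propositions prove (A2).

\begin{proposition}
The first Dehn function of $G_2$ is quadratic.
\end{proposition}

\begin{proof}
It is at least quadratic because $G_2$ retracts onto $\Z^2$. By the Filling Theorem \cite{Br}, the first geometric Dehn function is equivalent to the least-area function for loops in $\Sol$, so it suffices to fill loops of length $n\ge1$ with area $O(n^2)$.

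Let $U_i$ be the $x_i$-axis. For $i\ne j$, the coordinates $(x_i,t_i,x_j,t_j)$ make the subgroup $U_iU_jA$ bi-Lipschitz to the non-positively curved space $\mathbb H^2\times\mathbb H^2$. So loops in a coset of this subgroup have quadratic area.

Call the elements of $U_1,U_2,U_3$ and $A$ \underline{letters}. Represent a letter by a shortest path to it from the identity, taken in $U_iA$ or in $A$ respectively. Represent a word by concatenating translates of these paths. A letter $u\in U_i$ has length $O(\log(2+|u|))$, as one sees by crossing at height $t_i=\log(2+|u|)$. Each $g=(x,t)$ has a unique normal form $\nu(g)=u_1u_2u_3a$, and if $g$ is within $n$ of the identity then $|t|\le n$ and $|x_i|\le ne^n$.

For two such elements $g,h$, a fixed number of substitutions turns $\nu(g)\nu(h)$ into $\nu(gh)$. Each one replaces $a\cdot u$ by $(aua^{-1})\cdot a$, interchanges letters from $U_i$ and $U_j$, or merges two letters from the same subgroup. All letters which occur have length $O(n)$, and each substitution takes place in a coset of some $U_iU_jA$. So the triangle with sides $\nu(g),\nu(h),\nu(gh)$ has area $O(n^2)$.

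Now parametrize a loop of length at most $2^k$ by $[0,2^k]$, with speed at most one. For each dyadic interval of length $2^j$, $0\le j\le k$, join the images of its endpoints by a normal form path; for $j=k$ this path is constant. This cuts the loop into $2^k$ loops of bounded length, hence of bounded area, and $2^{k-j}$ triangles of area $O(4^j)$ for each $j\ge1$. The total area is $O(4^k)$.
\end{proof}

\begin{proposition}\label{prop:sphere}
There is $c>0$ such that, for large $n$, some simplicial $2$-sphere in $X$ with $O(n^2)$ triangles bounds no chain with fewer than $ce^{3n}$ simplices.
\end{proposition}

\begin{proof}
For $u\in\R^3$, let $q(u)$ be the nearest point of $[-1,1]^3$, and put $y_i=\max(|u_i|-1,0)$. The set $\Sigma=\{u\mid y_1+y_2+y_3=1\}$ is the boundary of a convex polytope surrounding the cube. Define $f_n:\Sigma\to\Sol$ by
\[
x=e^nq(u),\qquad t_i=n(1-3y_i).
\]
The coordinate $x_i$ varies only where $y_i=0$, and there $t_i=n$. So $f_n$ is $O(n)$-Lipschitz. It therefore has a simplicial approximation $g_n$ on a subdivision of $\Sigma$ with $O(n^2)$ triangles. The homotopy from $f_n$ to $g_n$ stays within $D$ of $f_n(\Sigma)$, where $D$ bounds the diameters of the simplices of $X$.

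At each point of $\Sigma$ some $y_i$ is at least $1/3$, so that $t_i\le0$ and $|x_i|=e^n$. Moving a distance $D$ from such a point changes $x_i$ by at most $De^D$. Thus the projection $x:\Sol\to\R^3$ carries the whole homotopy into the complement of the open cube
\[
Q_n=(-e^n+De^D,\ e^n-De^D)^3.
\]
Since $q$ maps $\Sigma$ to the boundary of $[-1,1]^3$ with degree one, $x\circ g_n$ winds once around each point of $Q_n$. Hence the projected support of any chain bounded by $g_n$ covers $Q_n$.

The projection $x$ is equivariant for a volume-preserving affine action of $G_2$ on $\R^3$, and $X$ has finitely many orbits of simplices. So the projected simplices have uniformly bounded volume, and at least $ce^{3n}$ of them are needed.
\end{proof}

These spheres lie within $O(n)$ of the basepoint. Their area for the $1$-skeleton weighting of \cite{JOR} is therefore $O(n^3)$, and the weighted second Dehn function is also at least exponential up to polynomial equivalence.

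\section{Reflection groups and the comparison map}

\subsection{The group $\F(G)$}

Let $Y\simeq BG$ be a finite simplicial complex with a base vertex. After barycentric subdivision we may assume it is flag, meaning that pairwise adjacent vertices span a simplex. Its universal cover $K$ is then a contractible flag complex, and $G$ acts freely on the vertex set $S$ of $K$ with finitely many orbits. Put
\[
W=\langle S\mid s^2=1,\ \ ss'=s's\text{ for adjacent }s,s'\rangle,\qquad\Gamma=W\rtimes G.
\]
We generate $\Gamma$ by the generators of $G$ together with representatives of the orbits in $S$. Define
\[
\F(G)=\ker\left(\Gamma\to(\Z/2)^{S/G}\right),
\]
where the homomorphism kills $G$ and sends $s$ to the basis vector of its orbit. This finite index subgroup lies in the kernel of the \underline{sign character} $\eps$, given by $\eps(G)=1$ and $\eps(S)=-1$.

A based simplicial map $Y\to Y'$ lifts to an equivariant map $K\to K'$, and so induces $\F(G)\to\F(G')$. Thus, as in \cite{JOR}, the construction is functorial once finite models have been chosen.

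Let $\ell$ be word length in $(W,S)$, and let $D(w)=\{s\in S\mid\ell(sw)<\ell(w)\}$ be the set of first letters of reduced words for $w$. We use three basic facts about Coxeter groups \cite[Ch.~4]{D2}.

\begin{itemize}
\item[(W1)] For $w\ne1$, the set $D(w)$ is non-empty and its elements commute. So it is a simplex of $K$.
\item[(W2)] A geodesic in the Cayley graph crosses each wall at most once. In particular, it passes between $\{w\mid s\in D(w)\}$ and its complement at most once.
\item[(W3)] If $J\subset S$ is disjoint from $D(w^{-1})$, then $w$ is the unique shortest element of $w\langle J\rangle$.
\end{itemize}

The first assertion of the next lemma is Davis' \cite{D1}. We include his argument, since the second can be read off from it.

\begin{lemma}\label{lem:davis}
The group $\F(G)$ has a finite classifying space of dimension $\dim Y$, and $H^*(\Gamma;\C_\eps)=0$.
\end{lemma}

\begin{proof}
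Let $K_s$ be the closed star of $s$ in the barycentric subdivision of $K$. For $y\in K$, the set $S(y)=\{s\mid y\in K_s\}$ is a non-empty simplex. Form the complex
\[
U=(W\times K)/\sim,\qquad (w,y)\sim(w',y)\iff w^{-1}w'\in\langle S(y)\rangle,
\]
with cells the translates of the simplices of the subdivision. The group $\Gamma$ acts cocompactly by $vg\cdot[w,y]=[v\,gwg^{-1},gy]$.

Let $U_n$ be the union of the chambers $wK$ with $\ell(w)\le n$. By (W3), a chamber with $\ell(w)=n>0$ meets the other chambers of $U_n$ exactly in the union of the $wK_s$ with $s\in D(w^{-1})$. This set lies in $U_{n-1}$. By (W1) it is a copy of the derived neighborhood of a simplex, so it is contractible. As $K$ is contractible, $U_n$ deformation retracts to $U_{n-1}$. Since $U_0=K$, it follows that $U$ is contractible.

The stabilizer of $[1,y]$ is the finite group $\langle S(y)\rangle$. It injects into $(\Z/2)^{S/G}$, because the vertices of a simplex of $K$ lie in distinct orbits. So the normal subgroup $\F(G)$ acts freely, and $U/\F(G)$ is the required classifying space.

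Since stabilizers are finite, $C_*(U;\C)$ is a projective resolution of $\C$ over $\C[\Gamma]$. Every cell is fixed pointwise by a conjugate of some $s\in S$, and $\eps(s)=-1$. So every $\Gamma$-map $C_m(U;\C)\to\C_\eps$ is zero.
\end{proof}

\subsection{Projection to the first letter}

Write each $x\in\Gamma$ as $\bar xg$ with $\bar x\in W$ and $g\in G$. Multiplying $x$ on the right by a generator moves $\bar x$ at most one step in the Cayley graph of $(W,S)$, so $\ell(\bar x^{-1}\bar y)\le d_\Gamma(x,y)$. Also $\overline{vx}=v\bar x$ for $v\in W$, and $D(\overline{gx})=g\cdot D(\bar x)$ for $g\in G$.

Since $G$ acts freely on $S$ and on $\Gamma$, we may choose, one orbit at a time, $G$-equivariant maps $p:S\to G$ and $\pi:\Gamma\to G$ such that
\[
\pi(x)=x\ \text{ for }x\in G,\qquad\pi(x)\in p(D(\bar x))\ \text{ for }x\notin G.
\]
There are finitely many orbits of edges in $K$, so we may fix $R$ with $d_G(p(s),p(s'))\le R/3$ for all adjacent $s,s'$.

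\begin{lemma}\label{lem:proj}
For $x,y\in\Gamma$, at most $d_\Gamma(x,y)+1$ elements $v\in W$ satisfy
\[
d_G(\pi(vx),\pi(vy))>R.
\]
If $x,y\in G$, only $v=1$ can do so.
\end{lemma}

\begin{proof}
Fix a geodesic from $\bar x$ to $\bar y$ in $W$. It has at most $d_\Gamma(x,y)+1$ vertices, and is the single vertex $1$ if $x,y\in G$. Suppose $v^{-1}$ is not on it, so that its translate $w_0,\dots,w_n$ by $v$ misses $1$. We will find a simplex meeting both simplices $D(w_0)$ and $D(w_n)$. Their vertices are then at most three edges apart, which gives $d_G(\pi(vx),\pi(vy))\le R$.

By (W2), each $D(w_j)$ lies in $D(w_0)\cup D(w_n)$. Consecutive ones are nested, since a reduced word for the shorter element extends to one for the longer. Let $i$ be the last index for which $D(w_i)$ meets $D(w_0)$. If $i=n$, we are done. Otherwise $D(w_{i+1})$ misses $D(w_0)$, so it lies in $D(w_n)$ and does not contain $D(w_i)$. Hence it is a non-empty subset of $D(w_i)\cap D(w_n)$, and $D(w_i)$ is the required simplex.
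\end{proof}

\subsection{Failure of injectivity}

Together with Lemma \ref{lem:davis}, the following theorem proves (A3).

\begin{theorem}\label{thm:main}
If $\B\succeq\cL$ and $\Phi^{m+1}_\B(\F(G))$ is injective, then $\Phi^m_\B(G)$ is surjective.
\end{theorem}

\begin{proof}
Call a tuple in $G$ \underline{small} if its diameter is at most $R$. For a cochain $a$ on $G$ which vanishes on small tuples, define
\[
Ta(x_0,\dots,x_k)=\sum_{v\in W}\eps(v)\,a\big(\pi(vx_0),\dots,\pi(vx_k)\big)\qquad(x_i\in\Gamma).
\]
By Lemma \ref{lem:proj}, at most $\sum_{i<j}(d_\Gamma(x_i,x_j)+1)$ terms are nonzero, and only $v=1$ contributes when all $x_i$ lie in $G$. Consequently
\[
\delta Ta=T\delta a,\qquad (Ta)|_G=a,\qquad\text{and $Ta$ is $\cL$-bounded if $a$ is bounded.}
\]
Moreover $Ta$ is an $\eps$-cochain. For translation by $w\in W$, reindex the sum by $v\mapsto vw$. For translation by $g\in G$, use $\pi(vgx)=g\,\pi(g^{-1}vg\,x)$ and reindex by $v\mapsto g^{-1}vg$.

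Let $c$ be an $m$-cocycle on $G$. Write $c=a+b$, where $b$ agrees with $c$ on small tuples and is zero elsewhere. There are finitely many orbits of small tuples, so $b$ is bounded. Hence $\delta a=-\delta b$ is bounded, and
\[
\theta=\delta Ta=T\delta a
\]
is $\cL$-bounded. Its restriction to $\F(G)$ is an ordinary coboundary, so by hypothesis it is zero in $\B H^{m+1}(\F(G))$. By Lemma \ref{lem:transfer}, $\theta=\delta\psi$ for a $\B$-bounded $\eps$-cochain $\psi$.

Now $Ta-\psi$ is an $\eps$-cocycle, and so a coboundary by Lemma \ref{lem:davis}. Restricting to $G$, we see that $a-\psi|_G$ is a coboundary. Thus $c$ is cohomologous to $b+\psi|_G$, which is $\B$-bounded because $d_\Gamma\le d_G$ on $G$.
\end{proof}

Applying this to (A1) answers Q2 and completes the proof of Theorem A.

\begin{corollary}
The group $\F(G_1)$, built from a triangulation of the mapping torus, has a finite $3$-dimensional classifying space, and $\Phi^3_\B(\F(G_1))$ has nonzero kernel whenever $\cL\preceq\B\prec\cE$.
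\end{corollary}

\section{More on the second Dehn function}

It remains to justify our formulation of (A2). Fundamental groups of closed solvmanifolds are polycyclic, so the following proposition applies to all of them. Its proof combines two ideas of Gromov: exponential coning in Lie groups \cite{G2}, and the decomposition of a cycle into round pieces \cite{G1} (see also \cite{W}).

\begin{proposition}\label{prop:sharp}
If a polycyclic group has at most quadratic first Dehn function, its second Dehn function is at most $e^{O(\sqrt k)}$.
\end{proposition}

\begin{proof}
The second geometric Dehn function is dominated by the homological one \cite{ABDY}, so we consider the latter. After passing to finite index, the group is a cocompact lattice in a simply connected solvable Lie group \cite[Thm.~4.28]{R}. Let $X$ be an invariant smooth triangulation of this Lie group. By hypothesis, every $1$-cycle $\gamma$ has a filling of norm at most $C\|\gamma\|^2$.

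\smallskip
\underline{Claim 1.} A $2$-cycle $z$ in a ball of radius $r\ge1$ has a filling of norm at most $e^{O(r)}\|z\|$.

Let $\mathfrak n$ be the derived subalgebra, which is nilpotent, and let $e_1,\dots,e_l$ be a basis of a complement. Put $\sigma(t)=\prod_i\exp(t_ie_i)$. In the global coordinates $(x,t)\mapsto\exp(x)\sigma(t)$, with $x\in\mathfrak n$, the Maurer--Cartan form is
\[
\Ad(\sigma)^{-1}J(x)\,dx+\sigma^{-1}d\sigma,
\]
where $J(x)\,dx$ is that of $\exp\mathfrak n$. The matrices $J(x)^{\pm1}$ are polynomial in $x$. The norms of $\Ad(\sigma)^{\pm1}$ and $\sigma^{-1}d\sigma$ are at most $e^{O(1+|t|)}$, and $\sigma^{-1}d\sigma\equiv\sum e_i\,dt_i$ modulo $\mathfrak n$.

Along a path of length $r$ from the identity we therefore have $|t|=O(r)$, and $\exp x$ traces a path of length at most $e^{O(r)}$ in $\exp\mathfrak n$. By nilpotency, $|x|\le e^{O(r)}$. So the $r$-ball lies in a convex coordinate box on which the invariant and Euclidean metrics are $e^{O(r)}$-bi-Lipschitz. Linear coning gives a Lipschitz filling of mass at most $e^{O(r)}\|z\|$. The deformation theorem \cite[Thm.~10.3.3]{E} replaces it by a simplicial filling at the cost of a constant factor.

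\smallskip
\underline{Claim 2.} There is a constant $\kappa$ with the following property. Let $z$ be a $2$-chain with $\|z\|\le k$, and let $o$ be a vertex of its support which is farther than $\kappa\sqrt k$ from the support of $\partial z$. Then some part $z'$ of $z$ lies within $\kappa\sqrt k$ of $o$, and $\partial z'$ has a filling of norm less than $\|z'\|$.

We measure distance in the $1$-skeleton. Let $z_r$ be the part of $z$ on triangles with a vertex within $r$ of $o$, and put $a_r=\|z_r\|\ge1$. Suppose $r+1\le\kappa\sqrt k$. On the edges of $\partial z_r$, the chain $\partial z_{r+1}$ agrees with $\partial z$, and so vanishes. Hence $\|\partial z_r\|\le3(a_{r+1}-a_r)$. If $\partial z_r$ has no filling of norm less than $a_r$, then
\[
a_r\le9C(a_{r+1}-a_r)^2,
\]
and so $\sqrt{a_{r+1}}-\sqrt{a_r}$ is at least a positive constant depending only on $C$. Since $a_r\le k$, this can hold for only $O(\sqrt k)$ values of $r$, which proves the claim for large $\kappa$.

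\smallskip
In particular, a filling of least norm lies within $\kappa\sqrt k$ of its boundary, provided this norm is at most $k$. Now let $z\ne0$ be a $2$-cycle with $\|z\|\le k$. Take $z'$ as in Claim 2, and let $y$ be a filling of $\partial z'$ of least norm. The cycle $z'-y$ has norm at most $2k$ and lies in a ball of radius $2\kappa\sqrt k$. Subtracting it from $z$ strictly decreases the norm. By repetition, $z$ is a sum of at most $k$ such cycles, and Claim 1 fills $z$ with norm at most $2k^2e^{O(\sqrt k)}$.
\end{proof}

Propositions \ref{prop:sphere} and \ref{prop:sharp} together show that the second Dehn function of $G_2$ is linearly equivalent to $e^{\sqrt k}$.

\end{document}
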